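# A short proof of the bubble-tower asymptotics for radial solutions of the Brezis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iacopetti proved that, in dimension $n\ge7$, the positive and negative parts of a least energy radial sign-changing solution of the Brezis–Nirenberg problem both converge, after rescaling, to the standard bubble as $\lambda\to0$. We prove this using only the radial Pohozaev identity and Gronwall's inequality. One further monotonicity formula gives his blow-up rates and his Green function limit. The proof applies to all radial solutions, uniformly in the number of nodal domains.

## 1. Introduction

### 1.1 Setting and results

Let $B$ be the unit ball of $\mathbb R^n$, $n\ge7$, and put
$$p=\frac{n+2}{n-2},\qquad \beta=\frac2{n-2},\qquad\text{so that}\quad p-1=2\beta,\quad p+1=n\beta .$$
For $\lambda>0$ we consider radial solutions $u\in C^2(\overline B)$, with $u(0)>0$, of
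$$-\Delta u=\lambda u+|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B .$$
Writing $u=u(r)$ and $f(u)=\lambda u+|u|^{p-1}u$, this means
$$-(r^{n-1}u')'=r^{n-1}f(u),\qquad u'(0)=0,\quad u(1)=0. \tag{1}$$
The energy of $u$ is $I_\lambda(u)=\int_B\big(\frac12|\nabla u|^2-\frac\lambda2u^2-\frac1{p+1}|u|^{p+1}\big)$.

By uniqueness for the Cauchy problem, the zeros of $u$ are simple, hence finite in number. Call them $r_1<\dots<r_k=1$, and put $r_0=0$. By (1), $r^{n-1}|u|'$ is strictly decreasing on each $(r_{j-1},r_j)$. So $|u|$ attains its maximum $M_j$ over $[r_{j-1},r_j]$ at a single point $s_j$, with $u'(s_j)=0$ and $s_1=0$. Define
$$\rho_j=M_j^\beta r_{j-1},\qquad \gamma_j=M_j^\beta s_j,\qquad R_j=M_j^\beta r_j,$$
$$w_j(y)=\frac1{M_j}\Big|u\Big(\frac y{M_j^\beta}\Big)\Big|\qquad(\rho_j\le y\le R_j).$$
We identify functions of $y\ge0$ with radial functions on $\mathbb R^n$. The standard bubble is
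$$U(y)=\Big(1+\frac{y^2}{n(n-2)}\Big)^{-\frac{n-2}2}.$$
It satisfies $-\Delta U=U^p$ and $U(0)=1$.

**Convention.** All limits are taken as $\lambda\to0$ and are uniform in $u$, $k$ and $j$. Equivalently, they hold along every sequence $(\lambda_m,u_m,j_m)$ with $\lambda_m\to0$. No bound on the energy or on $k$ is assumed.

**Theorem A (profiles).** *We have $\gamma_j\to0$, $R_j\to\infty$, and*
$$w_1\to U\ \text{ in }C^2_{\rm loc}(\mathbb R^n),\qquad w_j\to U\ \text{ in }C^2_{\rm loc}(\mathbb R^n\setminus\{0\}).$$
*Moreover $M_j\to\infty$, $s_j\to0$, and $M_{j+1}/M_j\to0$ for $j<k$.*

Let $\omega_n=|S^{n-1}|$ and
$$c_1=\int_0^\infty U^py^{n-1}dy,\qquad c_2=2\int_0^\infty U^2y^{n-1}dy,\qquad \tilde c=\omega_n\,c_2^{\frac{n-2}{2n-8}}\,c_1^{-\frac4{2n-8}} .$$
Let
$$G(x)=\frac{1-|x|^{2-n}}{(n-2)\,\omega_n}$$
be the Green function of $B$ with pole at $0$. It is normalized by $\Delta G=\delta_0$, as in the representation formula of [I, §6].

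**Theorem B (rates).** *The following hold.*

- **(a)** $\lambda M_j^{2-2\beta}r_j^{n-2}\to c_1^2/c_2$ *for* $1\le j\le k$.
- **(b)** $(-1)^k\lambda^{-\frac{n-2}{2n-8}}u\to\tilde c\,G$ *in* $C^1_{\rm loc}(\overline B\setminus\{0\})$.
- **(c)** $I_\lambda(u)/k\to\frac1n\int_{\mathbb R^n}U^{p+1}$.
- **(d)** $M_jM_{j+1}r_j^{n-2}\to c_1/(n-2)$ *for* $1\le j<k$.

### 1.2 These statements contain Iacopetti's theorems

Cerami, Solimini and Struwe [CSS] proved that, for $n\ge7$, $0<\lambda<\lambda_1(B)$ and every $k\ge1$, there is a radial solution with exactly $k$ nodal domains. Iacopetti [I] studies the radial sign-changing solutions of least energy, which have $k=2$. For small $\lambda$, this last fact also follows from (c) and the existence of a solution with $k=2$.

In his notation, $M_{\lambda,+}=M_1$, $M_{\lambda,-}=M_2$, $r_\lambda=r_1$, $\tilde u_\lambda^+=w_1$, $\tilde u_\lambda^-=w_2$, and $\delta_{0,\mu}=U$ for $\mu=\sqrt{n(n-2)}$. Taking $k=2$:

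- Theorem A gives his main result, [I, Theorem 1].
- Theorem B(a) for $j=1$, for $j=2$, and the quotient of these two limits give the three parts of [I, Theorem 2].
- Theorem B(b) gives [I, Theorem 3].

### 1.3 Previous proofs

The main difficulty is to show that $\gamma_j\to0$ for $j\ge2$. A priori, the rescaled annulus could converge to an annulus or an exterior domain, or escape to infinity.

The proof in [I] starts from the limit of the variational energy levels and a lemma of Ben Ayed, El Mehdi and Pacella. It excludes the other behaviours of $\gamma_2$ case by case [I, Lemmas 3–5]. This uses a one-dimensional limit problem, a derivative bound at the node, an Emden–Fowler estimate on the annulus, and non-attainment of the Sobolev constant. It then removes the singularity of the limit and applies the classification of entire solutions. The Green function limit is obtained by estimating singular integrals.

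The strongest earlier result I know is due to Esposito, Ghoussoub, Pistoia and Vaira [EGPV, §2]; see also the summary in [AGGPV, §1]. They obtain the profiles and rates for any fixed number of nodal domains, without minimality. They also allow a weight $|x|^\alpha$ in the linear term, which we do not consider. Their proof passes from each nodal domain to the next. It uses elliptic compactness, a Sobolev lower bound and the classification of entire solutions, and it excludes limits on annuli and exterior domains by matching derivatives at the nodes. Their decay estimate combines the sign of the Pohozaev function with a barrier and a bootstrap.

### 1.4 What is new

For fixed $k$, the conclusions above are essentially those of [I] and [EGPV]. The contribution of this paper is the proof, together with the uniformity in $k$ and $j$ that it gives.

We evaluate the Pohozaev identity first at a maximum point of $r|u|^\beta$, and then at $s_j$. This gives $\gamma_j^n\le C\lambda$ in a few lines, for all nodal domains at once. So $w_j$ solves almost the same initial value problem as $U$, and Gronwall's inequality finishes the proof of Theorem A. There is no energy estimate, compactness argument, classification theorem, removal of singularities, case analysis or induction on nodal domains.

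For Theorem B we use three known ideas in shortened form:

- The monotone quantity of §4 goes back to Atkinson and Peletier [AP]. It appears in Emden–Fowler variables in [I, Proposition 7].
- Part (a) comes from comparing the flux with the Pohozaev identity at a zero, as in [I, §5].
- Part (d) comes from computing $u'(r_j)$ from both sides, as in [EGPV].

No result from these papers is used in the proofs of Theorems A and B.

## 2. The key estimate

Define the Pohozaev function [P]
$$P(r)=r^nu'^2+(n-2)r^{n-1}uu'+\frac{n-2}n\,r^n|u|^{p+1}+\lambda r^nu^2 .$$
By (1),
$$(r^nu'^2)'=-(n-2)r^{n-1}u'^2-2r^nu'f(u),\qquad (r^{n-1}uu')'=r^{n-1}\big(u'^2-uf(u)\big).$$
The sum of the last two terms of $P$ has derivative $2r^nu'f(u)+r^{n-1}\big((n-2)|u|^{p+1}+n\lambda u^2\big)$. Adding, we get
$$P'(r)=2\lambda r^{n-1}u^2,\qquad P(r)=2\lambda\int_0^ru^2t^{n-1}dt. \tag{2}$$

**Lemma 1.** *For every $\lambda>0$ we have $r|u(r)|^\beta\le\frac12\sqrt{n(n-2)}$ on $[0,1]$, and $\gamma_j^n\le C\lambda$ with $C=C(n)$.*

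*Proof.* Put $v=r|u|^\beta$ and $K=\max_{[0,1]}v>0$. Then $r^{n-2}u^2=v^{n-2}$ and $r^n|u|^{p+1}=v^n$. By (2),
$$P(r)=2\lambda\int_0^rv^{n-2}\,t\,dt\le\lambda r^2K^{n-2}. \tag{3}$$
On the other hand, completing the square gives
$$P(r)=r^{n-2}\Big(ru'+\frac{n-2}2u\Big)^2-\frac{(n-2)^2}4v^{n-2}+\frac{n-2}nv^n+\lambda r^2v^{n-2}.$$
Compare this with (3) at a point where $v=K$. The terms containing $\lambda$ cancel, and we get $\frac{n-2}nK^n\le\frac{(n-2)^2}4K^{n-2}$. That is, $K^2\le n(n-2)/4$.

At $r=s_j$ we have $u'=0$ and $v=\gamma_j$. So the definition of $P$ and (3) give
$$\frac{n-2}n\,\gamma_j^n\le P(s_j)\le\lambda K^{n-2}.\qquad\square$$

## 3. Proof of Theorem A

We drop the index $j$ and put $\varepsilon=\lambda M^{-2\beta}$. On $(\rho,R)$,
$$w''+\frac{n-1}yw'+w^p+\varepsilon w=0,\qquad 0<w\le1. \tag{4}$$
Also $w(\gamma)=1$, $w'(\gamma)=0$, $w(R)=0$, and
$$\varepsilon R^2=\lambda r_j^2\le\lambda. \tag{5}$$
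By Lemma 1, $\rho\le\gamma\to0$.

**Comparison with $U$.** Integrating the equations for $w$ and $U$ gives
$$-y^{n-1}w'(y)=\int_\gamma^y(w^p+\varepsilon w)\,t^{n-1}dt,\qquad -y^{n-1}U'(y)=\int_0^yU^p\,t^{n-1}dt. \tag{6}$$
For $\gamma\le y\le R$ let $D(y)=\max_{[\gamma,y]}|w-U|$. Both $w$ and $U$ take values in $[0,1]$, so $|w^p-U^p|\le p|w-U|$. Subtracting the identities (6) and using $p\le n$, we obtain
$$|w'(y)-U'(y)|\le\gamma+\big(\varepsilon+D(y)\big)\,y\qquad(\gamma\le y\le R). \tag{7}$$
By (6), $|U'(y)|\le y$, so $|w(\gamma)-U(\gamma)|=1-U(\gamma)\le\gamma^2$. Integrating (7) from $\gamma$ and using (5), we get
$$D(y)\le\gamma y+\lambda+\int_\gamma^ytD(t)\,dt .$$
Gronwall's inequality now gives
$$D(y)\le(\gamma y+\lambda)\,e^{y^2/2}\qquad(\gamma\le y\le R). \tag{8}$$

**The scales.** Fix $L>0$. If $R\le L$, then $w(R)=0$ and (8) give
$$0<U(L)\le U(R)\le(\gamma L+\lambda)\,e^{L^2/2},$$
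which is false for small $\lambda$. Hence $R\to\infty$. Since $M^\beta\ge R$, it follows that $M\to\infty$, $\varepsilon\to0$ and $s=\gamma M^{-\beta}\to0$. Also, for $j<k$,
$$\Big(\frac{M_{j+1}}{M_j}\Big)^\beta=\frac{\rho_{j+1}}{R_j}\to0 .$$

**Convergence.** Let $h=w-U$ and fix $0<\eta<L$. By (7) and (8), $h$ and $h'/y$ tend to $0$ uniformly on $[\eta,L]$. By (4), so does
$$h''=-(n-1)\frac{h'}y-(w^p-U^p)-\varepsilon w .$$
The Hessian of the radial function $h$ has eigenvalues $h''$ and $h'/y$. Hence $w\to U$ in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$.

If $j=1$, then $\gamma=0$, so the same limits are uniform on $(0,L]$. Since $w_1$ is $C^2$ near the origin, $w_1\to U$ in $C^2_{\rm loc}(\mathbb R^n)$. $\square$

This completes the proof of the main theorem of [I].

## 4. A decay bound

To pass to the limit in integrals we need a dominating function.

**Lemma 2.** *There is $\lambda_0=\lambda_0(n)>0$ such that, for $\lambda<\lambda_0$,*
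$$w_j(y)\le\min\{1,(n/y)^{n-2}\}\qquad(\rho_j<y\le R_j).$$

*Proof.* Drop the index $j$, and let
$$J=y^nw'^2+(n-2)y^{n-1}ww'+\frac{n-2}n\,y^n(w^{p+1}+\varepsilon w^2).$$
This is the Pohozaev function of equation (4) minus $\frac{2\varepsilon}ny^nw^2$. So the computation leading to (2) gives $J'=-\frac{4\varepsilon}ny^nww'$. By (6), $w'\le0$ on $[\gamma,R]$. Also $J(\gamma)\ge0$, since $w'(\gamma)=0$. Hence $J\ge0$ on $[\gamma,R]$.

On $(\gamma,R)$ put
$$Q=\frac{(w^{-\beta})'}y=-\beta w^{-\beta-1}\frac{w'}y .$$
By (4), $(-w'/y)'=nw'/y^2+(w^p+\varepsilon w)/y$. Since $\beta+1=\frac n{n-2}$, this gives
$$Q'=\frac{\beta\,w^{-\beta-2}}{y^2}\Big[(\beta+1)yw'^2+nww'+y(w^{p+1}+\varepsilon w^2)\Big]=\frac{\beta(\beta+1)}{y^{n+1}w^{\beta+2}}\,J\ge0 .$$

By Theorem A, $\gamma<1<R$ for small $\lambda$, and
$$Q(1)\to(U^{-\beta})'(1)=\frac2{n(n-2)}>\frac2{n^2}.$$
So for small $\lambda$ we have $(w^{-\beta})'\ge2y/n^2$ on $[1,R)$. As $w(1)\le1$, integration yields
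$$w(y)^{-\beta}\ge1+\frac{y^2-1}{n^2}\ge\frac{y^2}{n^2}\qquad(1\le y<R).$$
Together with $w\le1$ and $w(R)=0$, this proves the lemma. $\square$

## 5. Proof of Theorem B

Let $\rho_j\le a<b\le R_j$ with $a\to0$ and $b\to\infty$. By Theorem A, Lemma 2 and dominated convergence,
$$\int_a^bw_j^q\,y^{n-1}dy\to\int_0^\infty U^qy^{n-1}dy\qquad\text{for each }q>\frac n{n-2}. \tag{9}$$
This covers $q=2$, $q=p$ and $q=p+1$. By Lemma 2 and (5), we also have
$$\varepsilon\int_{\rho_j}^{R_j}w_j\,y^{n-1}dy\le n^{n-2}\varepsilon R_j^2\le n^{n-2}\lambda\to0 .$$
At $y=M_j^\beta r$ we have $-y^{n-1}w_j'(y)=(-1)^jM_jr^{n-1}u'(r)$. So (6) gives the flux limit
$$(-1)^jM_j\,r^{n-1}u'(r)\to c_1\qquad\text{whenever } r\le r_j\ \text{ and }\ M_j^\beta r\to\infty. \tag{10}$$
In particular, (10) holds for $r=r_j$.

**Proof of (a).** Evaluate (2) at $r_j$, rescale each nodal interval, and use (9) with $q=2$:
$$r_j^nu'(r_j)^2=\lambda\sum_{i=1}^jM_i^{-2\beta}\cdot2\int_{\rho_i}^{R_i}w_i^2y^{n-1}dy=(c_2+o(1))\,\lambda\sum_{i=1}^jM_i^{-2\beta}.$$
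Since $M_{i+1}/M_i\to0$ uniformly in $i$, comparison with a geometric series shows that the last sum is $(1+o(1))M_j^{-2\beta}$. By (10), the left side is $(c_1^2+o(1))M_j^{-2}r_j^{2-n}$. Equating the two expressions gives (a).

**Proof of (b).** Fix $\eta\in(0,1)$. Since $r_k=1$ and $M_k\to\infty$, (10) with $j=k$ applies to every choice of radii $r\in[\eta,1]$. Thus
$$(-1)^kM_ku'(r)\to c_1r^{1-n}=\omega_nc_1G'(r)\qquad\text{uniformly on }[\eta,1].$$
As $u(1)=G(1)=0$, integration gives $(-1)^kM_ku\to\omega_nc_1G$ in $C^1([\eta,1])$.

Since $2-2\beta=\frac{2n-8}{n-2}$, part (a) with $j=k$ says that
$$\lambda^{-\frac{n-2}{2n-8}}M_k^{-1}\to(c_2/c_1^2)^{\frac{n-2}{2n-8}} .$$
Multiplying the two limits gives (b), because $\omega_nc_1(c_2/c_1^2)^{\frac{n-2}{2n-8}}=\tilde c$.

**Proof of (c).** Testing the equation with $u$ and rescaling gives
$$I_\lambda(u)=\frac1n\int_B|u|^{p+1}=\frac{\omega_n}n\sum_{j=1}^k\int_{\rho_j}^{R_j}w_j^{p+1}y^{n-1}dy .$$
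Now apply (9) with $q=p+1$.

**Proof of (d).** Let $w,\rho,\gamma,\varepsilon$ refer to the index $j+1$. By (4),
$$\big(yw'+(n-2)w\big)'=-y\,(w^p+\varepsilon w).$$
Integrate over $[\rho,\gamma]$, using $w(\rho)=0$, $w(\gamma)=1$ and $w'(\gamma)=0$. This gives $|\rho w'(\rho)-(n-2)|\le(1+\varepsilon)\gamma^2\to0$. In the original variables,
$$\frac{r_j|u'(r_j)|}{M_{j+1}}\to n-2 .$$
By (10), $M_jr_j^{n-1}|u'(r_j)|\to c_1$. Dividing gives (d). $\square$

**Remark.** Part (d) is not needed for the theorems of [I], but it determines every scale separately. Dividing (d) by (a) gives
$$M_{j+1}=(1+o(1))\,\frac{c_2}{(n-2)c_1}\,\lambda\,M_j^{\frac{n-6}{n-2}},$$
and $M_k$ is given by (a). This recovers the rates of [EGPV] for $\alpha=0$ and $n\ge7$. For $k=2$,
$$M_{\lambda,-}\asymp\lambda^{-\frac{n-2}{2(n-4)}},\qquad M_{\lambda,+}\asymp\lambda^{-\frac{(n-2)(3n-10)}{2(n-4)(n-6)}},\qquad r_\lambda\asymp\lambda^{\frac2{n-6}} .$$

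## References

Numbering in [I], [EGPV] and [AGGPV] refers to the arXiv versions.

[AGGPV] A. L. Amadori, F. Gladiali, M. Grossi, A. Pistoia, G. Vaira, *A complete scenario on nodal radial solutions to the Brezis Nirenberg problem in low dimensions*, Nonlinearity 34 (2021), 8055–8093. arXiv:2010.12311.

[AP] F. V. Atkinson, L. A. Peletier, *Emden–Fowler equations involving critical exponents*, Nonlinear Anal. 10 (1986), 755–776.

[CSS] G. Cerami, S. Solimini, M. Struwe, *Some existence results for superlinear elliptic boundary value problems involving critical exponents*, J. Funct. Anal. 69 (1986), 289–306.

[EGPV] P. Esposito, N. Ghoussoub, A. Pistoia, G. Vaira, *Sign-changing solutions for critical equations with Hardy potential*, Anal. PDE 14 (2021), 533–566. arXiv:1709.04888.

[I] A. Iacopetti, *Asymptotic analysis for radial sign-changing solutions of the Brezis–Nirenberg problem*, Ann. Mat. Pura Appl. 194 (2015), 1649–1682. arXiv:1312.5871.

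[P] S. I. Pohozaev, *Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$*, Soviet Math. Dokl. 6 (1965), 1408–1411.
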